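\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\sZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\dis}{\mathfrak{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\flow}{flow}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
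\newtheorem{hypo}{Hypothesis}
\numberwithin{equation}{section}

\title{A short proof of the large deviation principle for the streams and the maximal flow in first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} Give i.i.d.\ bounded capacities to the edges of $\sZ^d/n$, $d\geq 2$, and let water cross a bounded domain $\Omega$ from a source $\Gamma^1$ to a sink $\Gamma^2$. Dembin and Th\'eret proved that the admissible streams satisfy a large deviation principle of speed $n^d$ with an integral rate function, and they deduced the upper large deviation principle for the maximal flow. We give a much shorter proof of both theorems under the same hypotheses. An integer rounding lemma shows that the capacity constraints only need to hold up to a small mean excess. Streams can then be glued by cutting off a potential, without any corridor. The boundary conditions are treated by linear programming duality.

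\section{Introduction}
\subsection{First definitions and main results}
\subsubsection{The environment and the discrete streams}
The model is that of Dembin and Th\'eret \cite{DT}. We dilate their lattice by $n$, so that the graph is always $\sZ^d$, $d\geq2$. Let $(\be_1,\dots,\be_d)$ be the canonical basis. The edge from $x$ to $x+\be_i$ is written $e=(x,i)$. The capacities $t(e)\geq0$ are i.i.d.\ with law $G$.

\begin{hypo}\label{hypo:G}
The support of $G$ is bounded.
\end{hypo}
\noindent We discard the trivial case $G=\delta_0$ and choose the unit of capacity so that $\max\supp G=1$.

\begin{hypo}\label{hypo:omega}
The domain $\Omega\subset\sR^d$ is open, bounded, connected and Lipschitz. Its boundary $\Gamma$ is covered by finitely many oriented $\sC^1$ hypersurfaces that are transverse to each other. The sets $\Gamma^1,\Gamma^2\subset\Gamma$ are non-empty, relatively open and at positive distance from each other, and their relative boundaries are $\cH^{d-1}$-negligible.
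\end{hypo}
\noindent Both hypotheses are in force throughout. With $d_\infty$ the $L^\infty$ distance, set
\begin{gather*}
\Omega_n=\{x\in\sZ^d: d_\infty(x,n\Omega)<1\},\qquad \Gamma_n=\{x\in\Omega_n:\ x\text{ has a neighbor outside }\Omega_n\},\\
\Gamma_n^i=\{x\in\Gamma_n:\ d_\infty(x,n\Gamma^i)<1,\ d_\infty(x,n\Gamma^{3-i})\geq1\},\qquad i=1,2.
\end{gather*}

\noindent{\bf Streams.} A stream is a map $f:\sZ^d\to\sR^d$. The number $f(e)=f_i(x)$ is the signed amount of water crossing $e=(x,i)$, and $\|f\|_\infty=\sup_e|f(e)|$. We write $D_iu(x)=u(x)-u(x-\be_i)$ and $\diver f=\sum_iD_if_i$. The node law at $x$ reads $\diver f(x)=0$. At scale $n$, the stream is described by the vector measure
\[\mu_n(f)=\frac1{n^d}\sum_{x,i}f_i(x)\,\be_i\,\delta_{(x+\be_i/2)/n}\,.\]

\noindent{\bf Admissible streams.} The letter $D$ stands either for $\Omega$ or for the cube $\fC=[-1/2,1/2[^d$. To each we attach a set $V_n(D)$ of vertices and a set $E_n(D)$ of edges.
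\begin{itemize}
\item[$\cdot$] $V_n(\Omega)=\Omega_n\setminus(\Gamma_n^1\cup\Gamma_n^2)$. An edge is in $E_n(\Omega)$ if both its ends are in $\Omega_n$ and at least one is in $V_n(\Omega)$.
\item[$\cdot$] With $\Lambda_n=\sZ^d\cap n\fC$, $V_n(\fC)=\{x\in\Lambda_n:\forall i\ \ x-\be_i\in\Lambda_n\}$ and $E_n(\fC)=\{(x,i):x\in\Lambda_n,\,1\leq i\leq d\}$.
\end{itemize}
Let $\cK_n(D)$ be the deterministic convex set of the streams $f$ that vanish outside $E_n(D)$ and satisfy $\diver f=0$ on $V_n(D)$ and $\|f\|_\infty\leq1$. The admissible streams form the random set
\[\cS_n(D)=\{f\in\cK_n(D):\ \forall e\quad|f(e)|\leq t(e)\}\,.\]

\noindent{\bf Maximal flow.} We put $\flow_n(f)=\sum_{x\in\Gamma_n^1}\diver f(x)$ and $\phi_n=\max\{\flow_n(f):f\in\cS_n(\Omega)\}$.

\subsubsection{The limiting objects and the main results}
Let $X$ be the set of the fields $\sigma\in L^\infty(\sR^d,\sR^d)$ with values in $[-1,1]^d$. The admissible continuous streams and their flows are
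\begin{gather*}
\Sigma=\big\{\sigma\in X:\ \sigma=0\text{ outside }\Omega,\ \diver\sigma=0\text{ in }\Omega,\ \sigma\cdot n_\Omega=0\ \ \cH^{d-1}\text{-a.e. on }\Gamma\setminus(\Gamma^1\cup\Gamma^2)\big\},\\
\flow^{cont}(\sigma)=-\int_{\Gamma^1}\sigma\cdot n_\Omega\,d\cH^{d-1},
\end{gather*}
where $\sigma\cdot n_\Omega$ is the exterior normal trace (see section \ref{sect:background}). Vector measures are compared by the distance of \cite{DT},
\begin{equation}\label{eq:dis}
\dis(\mu,\nu)=\sup_{z\in[-1,1[^d}\ \sup_{\lambda\in[1,2]}\ \sum_{k\geq0}2^{-k}\sum_{x\in\sZ^d}\big\|(\mu-\nu)\big(z+\lambda2^{-k}(x+\fC)\big)\big\|_2\,.
\end{equation}
Let $\cM$ be the space of the finite $\sR^d$-valued measures supported in $\{d_\infty(\cdot,\Omega)\leq1\}$, endowed with $\dis$. The Lebesgue measure is denoted by $\cL^d$.

\begin{thm}[Elementary rate function]\label{thm:brick}
For $v\in\sR^d$, the limit
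\[I(v)=-\lim_{\ep\to0}\limsup_{n\to\infty}\frac1{n^d}\log\Prb\big(\exists f\in\cS_n(\fC):\ \dis(\mu_n(f),v\ind_\fC\cL^d)\leq\ep\big)\]
is unchanged when $\limsup$ is replaced by $\liminf$. The function $I$ is convex and lower semi-continuous, it vanishes at $0$ and it is infinite outside $[-1,1]^d$.
\end{thm}

Set $\widehat I(\sigma)=\int_\Omega I(\sigma)\,d\cL^d$. For $\nu\in\cM$, let $\widetilde I(\nu)=\widehat I(\sigma)$ if $\nu=\sigma\cL^d$ with $\sigma\in\Sigma$, and $\widetilde I(\nu)=+\infty$ otherwise. For $A\subset\cM$, let $\Prb_n(A)$ be the (outer) probability that $\mu_n(f)\in A$ for some $f\in\cS_n(\Omega)$.

\begin{thm}[Large deviation principle for the streams]\label{thm:streams}
The function $\widetilde I$ has compact level sets, and for every $A\subset\cM$
\[-\inf_{\mathring A}\widetilde I\leq\liminf_{n\to\infty}\frac1{n^d}\log\Prb_n(A)\leq\limsup_{n\to\infty}\frac1{n^d}\log\Prb_n(A)\leq-\inf_{\overline A}\widetilde I\,.\]
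In particular, if $A$ is the ball of center $\nu$ and radius $\ep$, the two middle terms tend to $-\widetilde I(\nu)$ as $\ep\to0$.
\end{thm}

Let $\phi_\Omega$ be the almost sure limit of $\phi_n/n^{d-1}$ (see theorem \ref{thm:CT}) and let $m=\min\supp G$. Define
\[J(\lambda)=\inf\{\widehat I(\sigma):\sigma\in\Sigma,\ \flow^{cont}(\sigma)=\lambda\},\qquad\lambda_{max}=\sup_\Sigma\flow^{cont},\qquad\lambda_{min}=m\lambda_{max}\,.\]
Let $\widetilde J_u$ be equal to $J$ on $[\lambda_{min},+\infty[$ and to $+\infty$ on $[0,\lambda_{min}[$.

\begin{thm}[Upper large deviation principle for the maximal flow]\label{thm:flow}
The laws of $\phi_n/n^{d-1}$ obey a large deviation principle on $\sR_+$, with speed $n^d$ and good rate function $\widetilde J_u$. This function is convex. It is zero on $[\lambda_{min},\phi_\Omega]$, strictly positive on $]\phi_\Omega,+\infty[$ and infinite outside $[\lambda_{min},\lambda_{max}]$.
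\end{thm}

\begin{rk}
These statements contain theorems 1.1, 1.2, 1.4 and 1.5 of \cite{DT}. The differences are the following.
\begin{itemize}
\item[$\cdot$] In \cite{DT}, $\Sigma$ is intersected with the set $\Sigma^M$ of the subsequential limits of elements of $\cK_n(\Omega)$. Proposition \ref{prop:boundary} shows that $\Sigma^M=\Sigma$.
\item[$\cdot$] The bound $M$ on the capacities may there exceed $\max\supp G$. This only adds to $\Sigma$ fields with $\widehat I=+\infty$, and changes neither $\widetilde I$ nor $J$.
\item[$\cdot$] The value $\widetilde J_u(\lambda_{max})$ is defined there as a left limit of $J$. We show that $J$ is left-continuous.
\item[$\cdot$] Their $\lambda_{min}$ comes from \cite{DT2}, and is the threshold below which $\Prb(\phi_n\leq\lambda n^{d-1})$ vanishes for large $n$. We show in section \ref{sect:ldp} that this threshold is $m\lambda_{max}$.
\item[$\cdot$] In the cube, they ignore the edges outside $E_n(\fC)$ and restrict $\mu_n(f)$ to $\fC$. We set $f=0$ on these edges. The restriction then changes $\mu_n(f)$ by $O(1/n)$ in total variation, hence also for $\dis$.
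\end{itemize}
\end{rk}

\subsection{Background}\label{sect:background}
Besides the max-flow min-cut theorem and basic real and convex analysis, we use three classical facts.

\noindent{\bf Normal trace} \cite{Anzellotti,Nozawa}. If $\sigma$ is bounded and $\diver\sigma=0$ in $\Omega$, there is $\sigma\cdot n_\Omega\in L^\infty(\Gamma,\cH^{d-1})$ such that, for every Lipschitz function $w$,
\begin{equation}\label{eq:green}
\int_\Omega\sigma\cdot\nabla w\,d\cL^d=\int_\Gamma(\sigma\cdot n_\Omega)\,w\,d\cH^{d-1}\,.
\end{equation}

\noindent{\bf Poincar\'e inequality.} If $K_0\subset\Gamma$ and $\cH^{d-1}(K_0)>0$, then $\|w\|_{L^1(\Omega)}\leq C(\Omega,K_0)\|\nabla w\|_{L^1(\Omega)}$ for every Lipschitz function $w$ vanishing on $K_0$. This follows from the Poincar\'e--Wirtinger and trace inequalities.

\noindent{\bf Integrality of flows} (Hoffman--Kruskal, see \cite[chapter 19]{Schrijver}). Let $E$ be a finite set of edges, $V$ a set of vertices, $h>0$ and $a,b\in(h\sZ)^E$. The extreme points of the polytope $\{F\in\sR^E:a\leq F\leq b,\ \diver F=0\text{ on }V\}$ belong to $(h\sZ)^E$.

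\subsection{State of the art}
\subsubsection{Maximal flow through a domain}
Maximal flows in dimension larger than two were first studied by Kesten \cite{Kesten}. For a general domain, Cerf and Th\'eret obtained the following result.
\begin{thm}[Cerf--Th\'eret \cite{CTlln,CTupper}]\label{thm:CT}
Under hypotheses \ref{hypo:G} and \ref{hypo:omega}, $\phi_n/n^{d-1}$ converges almost surely to a constant $\phi_\Omega\geq0$, and $\limsup_nn^{-d}\log\Prb(\phi_n\geq\lambda n^{d-1})<0$ for every $\lambda>\phi_\Omega$.
\end{thm}
\noindent It is also an input of \cite{DT}, and it says nothing about the existence of a rate function. We use it only in the proof of theorem \ref{thm:flow}, to locate the zeros of $J$. No other result on first passage percolation is used. The convergence of the maximal streams was proved in \cite{CTstream}.

\subsubsection{Large deviation principles of volume order}
Th\'eret \cite{Theret} treated the maximal flow in straight cylinders, where reflections allow one to match boundary values. For the random metric, Basu, Ganguly and Sly \cite{BGS} proved the existence of the upper tail rate function by assembling small-scale configurations, and Verges \cite{Verges} obtained a principle with an integral rate function.

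The closest work is of course \cite{DT}, which contains the only earlier proof of theorems \ref{thm:brick}--\ref{thm:flow} that we know of. There, a stream in a cube is decomposed into paths and corrected until its flux through each mesoscopic piece of each face has a prescribed value. Adjacent streams are then joined through corridors by explicit mixing algorithms. Variants of this construction are carried out for the existence of $I$, for its convexity and for the lower bound in $\Omega$. The last one also requires a prolongation of the stream beyond $\Gamma$.

\subsection{Sketch of the proof}
We keep the overall plan of \cite{DT}: independence and Lebesgue differentiation for the upper bound, assembly of small cubes for the lower bound, layered fields for the convexity, Jensen's inequality for the regularization, and a contraction for the maximal flow. Raising a few capacities at a small cost is also one of their tools. All their constructions of streams are replaced by the three following steps.

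\noindent{\bf Rounding.} A stream may exceed the capacities by a small amount on average and yet do so on very many edges, for instance if $G$ has an atom at $0$. After rounding it to multiples of a suitable $h$, it exceeds them on few edges, and these can be raised. Thus small errors cost nothing, provided that the node law is exact. Integer-valued streams appear in \cite{Theret} for another purpose, namely to count boundary conditions.

\noindent{\bf Cutoff.} A divergence-free stream differs from its local average by the divergence of an explicit antisymmetric potential. Multiplying this potential by a cutoff function localizes the stream, keeps the node law exact and creates a uniformly small error. Cutting off an antisymmetric potential is a classical device in homogenization \cite{JKO}; see also \cite{GMP} for the homogenization of discrete flows with Lipschitz costs. Each small cube then provides a circulation, which is simply added to a background stream. There are no fluxes to match.

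\noindent{\bf Duality.} The background stream has to satisfy the discrete boundary conditions. Its existence is dual to an inequality on scalar functions, in the spirit of the continuous max-flow min-cut theorem \cite{Nozawa}. We prove this inequality with the usual local translations from the theory of Sobolev spaces \cite[chapter 3]{Adams}.

\subsubsection*{Organization of the paper}
Section \ref{sect:properties} deals with the topology and the boundary conditions, and section \ref{sect:technical} with rounding and cutoff. In section \ref{sect:brick} we prove one general lower bound and deduce theorem \ref{thm:brick}. The local estimates in $\Omega$ are in section \ref{sect:domain}, and theorems \ref{thm:streams} and \ref{thm:flow} are proved in section \ref{sect:ldp}.

\section{The distance and the admissible continuous streams}\label{sect:properties}
\subsection{Reduction to the weak topology}
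Fix a sequence $(\kappa_j)_{j\geq1}$ in $\sC_c^\infty(\sR^d,\sR^d)$ that is dense in $\{\kappa\in L^1:\int\|\kappa\|_1\leq1\}$, and set $\|\sigma\|_*=\sum_j2^{-j}|\int\sigma\cdot\kappa_j|$. Integrals are with respect to $\cL^d$ unless stated otherwise. This norm is at most $\|\sigma\|_\infty=\max_i\|\sigma_i\|_{L^\infty}$. It induces on $X$ the weak-$*$ topology, for which $X$ is compact. Convergence in $X$ always refers to this topology. To a stream $f$ at scale $n$ we associate the step function $\bar f(y)=f(\lfloor ny\rfloor)$.

\begin{lem}\label{lem:topology}
Let $f_n\in\cK_n(D)$, where $n\to\infty$ possibly along a subsequence, and let $\sigma\in X$ have bounded support. Then $\bar f_n\to\sigma$ if and only if $\dis(\mu_n(f_n),\sigma\cL^d)\to0$. In that case $\int_Q(\bar f_n-\sigma)\to0$ uniformly over the boxes $Q$ with sides parallel to the axes. Moreover, $\sigma\mapsto\sigma\cL^d$ is continuous from $\Sigma$ to $\cM$.
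\end{lem}
\begin{proof}
Assume that $\bar f_n\to\sigma$. The indicators of the boxes contained in a bounded set form a relatively compact subset of $L^1$, so the convergence is uniform over boxes. Also $\mu_n(f_n)(Q)=\int_Q\bar f_n+O(1/n)$ uniformly in $Q$. For fixed $k$, the sum over $x$ in \eqref{eq:dis} has a bounded number of non-zero terms, hence it tends to $0$ uniformly in $z$ and $\lambda$. It is bounded by the sum of the total variations, so $\dis\to0$ by dominated convergence in $k$. The last assertion is proved in the same way. The converse holds because $X$ is compact and $\dis$ separates measures.
\end{proof}

Consequently, for every $\ep>0$ there is $\ep'>0$ such that, for large $n$ and all $f\in\cK_n(D)$, if one of $\|\bar f-\sigma\|_*$ and $\dis(\mu_n(f),\sigma\cL^d)$ is at most $\ep'$, then the other is at most $\ep$. For $\sigma\in X$ we put
\begin{gather*}
p_n^D(\sigma,\ep)=\Prb\big(\exists f\in\cS_n(D):\ \|\bar f-\sigma\|_*\leq\ep\big),\\
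R_D^-(\sigma)=-\lim_{\ep\to0}\limsup_{n\to\infty}\frac1{n^d}\log p_n^D(\sigma,\ep),\qquad R_D^+(\sigma)=-\lim_{\ep\to0}\liminf_{n\to\infty}\frac1{n^d}\log p_n^D(\sigma,\ep)\,.
\end{gather*}
Clearly $0\leq R_D^-\leq R_D^+$. Both functions are lower semi-continuous, since $p_n^D(\sigma',\ep)\leq p_n^D(\sigma,2\ep)$ when $\|\sigma'-\sigma\|_*\leq\ep$. By the lemma and the compactness of $X$, we have $I(v)=R_\fC^-(v\ind_\fC)$ for $v\in[-1,1]^d$, and $I(v)=+\infty$ otherwise. Thus $I$ is lower semi-continuous, and $I(0)=0$ because the null stream is admissible.

\subsection{Limits of discrete streams}
\begin{prop}\label{prop:boundary}
(i) If $f_n\in\cK_n(\Omega)$ and $\bar f_n\to\sigma$ along a subsequence, then $\sigma\in\Sigma$.

\noindent(ii) For every $\sigma\in\Sigma$ there exist $g_n\in\cK_n(\Omega)$, $n\geq1$, such that $\bar g_n\to\sigma$.
\end{prop}
\begin{proof}
For $\zeta\in\sC_c^\infty(\sR^d)$, a summation by parts gives, uniformly in $f\in\cK_n(\Omega)$,
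\begin{equation}\label{eq:parts}
\frac1{n^{d-1}}\sum_{x\in\Gamma_n^1\cup\Gamma_n^2}\zeta(x/n)\diver f(x)=-\int\bar f\cdot\nabla\zeta+O(1/n)\,.
\end{equation}
In (i), $\sigma$ vanishes a.e.\ outside $\Omega$. By \eqref{eq:parts}, $\int\sigma\cdot\nabla\zeta=0$ whenever $\supp\zeta$ avoids the closure of $\Gamma^1\cup\Gamma^2$. Hence $\diver\sigma=0$ in $\Omega$ and, by \eqref{eq:green}, $\sigma\cdot n_\Omega=0$ a.e.\ outside this closure. The relative boundaries of $\Gamma^1$ and $\Gamma^2$ being negligible, $\sigma\in\Sigma$. We now prove (ii), and drop $\Omega$ from the notation.

\noindent{\bf Step 1. Duality.} It is enough to show that, for every $\psi\in\sC_c^\infty(\Omega,\sR^d)$,
\begin{equation}\label{eq:support}
\int\sigma\cdot\psi\leq\liminf_{n\to\infty}h_n,\qquad\text{where}\quad h_n=\max_{f\in\cK_n}\int\bar f\cdot\psi\,.
\end{equation}
Indeed, suppose that (ii) fails. Since $\cL^d(\Gamma)=0$, there are $\ep>0$ and $\psi^1,\dots,\psi^l\in\sC_c^\infty(\Omega,\sR^d)$ such that, along a subsequence, the point $(\int\sigma\cdot\psi^j)_j$ of $\sR^l$ is at distance at least $\ep$ from the convex set $\{(\int\bar f\cdot\psi^j)_j:f\in\cK_n\}$. Separate them by a unit vector, and let $\alpha$ be a limit point of these vectors. Then $\psi=\sum_j\alpha_j\psi^j$ contradicts \eqref{eq:support}.

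For $e=(x,i)$, let $b(e)$ be the mean of $\psi_i$ on the cell $(x+[0,1]^d)/n$, and write $\nabla u(e)=u(x+\be_i)-u(x)$. The set $\cK_n$ consists of the elements of the unit ball of $\ell^\infty(E_n)$ that are orthogonal to all $\nabla u$ with $u$ supported in $V_n$. By the duality between $\ell^1$ and $\ell^\infty$, one such function $u$ satisfies
\[h_n=\frac1{n^d}\sum_{e\in E_n}|b(e)-\nabla u(e)|\,.\]
Let $\widetilde u$ be the function that is multilinear on each cell and equals $u(x)/n$ at $x/n$. It vanishes at every point at $L^\infty$ distance at least $2/n$ from $\Omega$.

\noindent{\bf Step 2. The energy of $\widetilde u$.} Fix a compact set $K_0\subset\Gamma^1$ with $\cH^{d-1}(K_0)>0$, and a compact set $K$ with $K_0\subset K\subset\Gamma^1\cup\Gamma^2$. As $\Omega$ is Lipschitz, we can cover $K$ by finitely many open balls $B_j$, $j\geq1$, and find vectors $a_j$ such that $3B_j\cap\Gamma\subset\Gamma^1\cup\Gamma^2$ and
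\begin{equation}\label{eq:cone}
d_\infty(y+a_j/n,\Omega)\geq2/n\qquad\text{for all $y\in B_j\cap\Gamma$ and all large $n$.}
\end{equation}
Here $3B_j$ is the concentric ball of triple radius. Let $O=\Omega\cup\bigcup_j2B_j$.

For large $n$, if $e\notin E_n$ is an edge of a cell meeting $O$, then $b(e)=\nabla u(e)=0$. For $b$ this holds because $\supp\psi$ is compact in $\Omega$. If $\nabla u(e)\neq0$, then $e$ joins some $x\in V_n$ to some $x'\notin\Omega_n$, so $x\in\Gamma_n$. The vertices of a cell meeting $\Omega$ are all in $\Omega_n/n$, so our cell meets some $2B_j$. The open $L^\infty$ balls of radius $1$ around $x$ and $x'$ overlap, and only the first one meets $n\Omega$. Hence $d_\infty(x/n,y)<1/n$ for some $y\in\Gamma$. This point is in $3B_j$, thus in $\Gamma^1\cup\Gamma^2$. Therefore $x\in\Gamma_n^1\cup\Gamma_n^2$, which contradicts $x\in V_n$.

On a cell, $\partial_i\widetilde u$ is a convex combination of the values of $\nabla u$ on the $2^{d-1}$ edges of direction $i$, and each weight has mean $2^{1-d}$. Every edge belongs to $2^{d-1}$ cells. It follows that
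\begin{equation}\label{eq:energy}
\int_O\|\psi-\nabla\widetilde u\|_1\leq h_n+O(1/n)\,.
\end{equation}
Since $h_n\leq\int\|\psi\|_1$, the integrals $\int_O\|\nabla\widetilde u\|_1$ are bounded.

\noindent{\bf Step 3. Translation near $K$.} Take $\theta_j\in\sC_c^\infty(B_j,[0,1])$ such that $\theta_0=1-\sum_{j\geq1}\theta_j$ is non-negative and vanishes on $K$. Put $a_0=0$ and $w(y)=\sum_{j\geq0}\theta_j(y)\,\widetilde u(y+a_j/n)$. By \eqref{eq:cone}, $w=0$ on $K$. We have
\[\psi-\nabla w=\sum_{j\geq0}\theta_j\big(\psi-\nabla\widetilde u(\cdot+a_j/n)\big)-\sum_{j\geq1}\big(\widetilde u(\cdot+a_j/n)-\widetilde u\big)\nabla\theta_j\,.\]
The second sum is $O(1/n)$ in $L^1$, because $\nabla\widetilde u$ is bounded in $L^1(O)$. After a translation, the $j$-th term of the first sum has norm at most $\int_O\theta_j\|\psi-\nabla\widetilde u\|_1+O(1/n)$ in $L^1(\Omega)$. By \eqref{eq:energy},
\[\int_\Omega\|\psi-\nabla w\|_1\leq h_n+O(1/n)\,.\]

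\noindent{\bf Conclusion.} By the Poincar\'e inequality, $\int_\Omega|w|\leq C$ for large $n$, where $C$ depends on $\Omega$, $K_0$ and $\psi$, but not on $K$. Let $w^T=\max(-T,\min(w,T))$. Using \eqref{eq:green}, $\sigma\in\Sigma$ and Markov's inequality, we get
\begin{align*}
\int\sigma\cdot\psi&=\int_\Omega\sigma\cdot(\psi-\nabla w^T)+\int_\Gamma(\sigma\cdot n_\Omega)\,w^T\,d\cH^{d-1}\\
&\leq h_n+O(1/n)+\frac CT\sup\|\psi\|_1+T\int_{(\Gamma^1\cup\Gamma^2)\setminus K}|\sigma\cdot n_\Omega|\,d\cH^{d-1}\,.
\end{align*}
Let $n\to\infty$, then let $K$ increase to $\Gamma^1\cup\Gamma^2$, and finally let $T\to\infty$. This proves \eqref{eq:support}.
\end{proof}

\section{Technical lemmas}\label{sect:technical}
In sections \ref{sect:technical} and \ref{sect:brick} we use only two properties of the sets $V_n(D)$ and $E_n(D)$. First, $|E_n(D)|\sim d\,\cL^d(D)n^d$. Second, if $K\subset\mathring D$ is compact and $n$ is large, the vertices in $nK$ belong to $V_n(D)$ and their incident edges belong to $E_n(D)$.

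\subsection{Rounding}
The excess of $f\in\cK_n(D)$ is $\exc(f)=\sum_e(|f(e)|-t(e))_+$. The next lemma holds for arbitrary deterministic capacities.

\begin{lem}[Rounding]\label{lem:rounding}
For every $\eta\in\,]0,1/4[$ there is $\delta(\eta)>0$ with the following property. Let $N=|E_n(D)|$ and let $f\in\cK_n(D)$ satisfy $\exc(f)\leq\delta(\eta)N$. Then there is $F\in\cK_n(D)$ such that $\|F-f\|_\infty\leq3\eta$ and $|F(e)|\leq t(e)$ for all but at most $3\eta N$ edges.
\end{lem}
\begin{proof}
Let $l=\lceil1/\eta\rceil$ and $\delta(\eta)=\eta^{2l+1}$. The intervals $[\eta h,h/\eta[$, for $h=\eta^2,\eta^4,\dots,\eta^{2l}$, are disjoint. We choose $h$ so that at most $\eta N$ edges of $E_n(D)$ have their capacity in the corresponding interval. Call the other edges of $E_n(D)$ thin if $t(e)<\eta h$, and thick if $t(e)\geq h/\eta$.

Let $g=(1-2\eta)f$. Consider the polytope of the streams $F$ satisfying the node law on $V_n(D)$ and
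\[h\lfloor g(e)/h\rfloor\leq F(e)\leq h\lceil g(e)/h\rceil\qquad\text{for all }e\,.\]
It contains $g$. Each of its elements is in $\cK_n(D)$ and within $3\eta$ of $f$. No coordinate changes sign on the polytope, so $\sum_{e\text{ thin}}|F(e)|$ is linear there. Let $F$ be an extreme point minimizing this sum. Its values are multiples of $h$, hence
\[|\{e\text{ thin}:F(e)\neq0\}|\leq\frac1h\sum_{e\text{ thin}}|f(e)|\leq\eta N+\frac1h\sum_{e\text{ thin}}(|f(e)|-t(e))_+\,.\]
If $e$ is thick and $|F(e)|>t(e)$, then $(1-2\eta)|f(e)|>t(e)-h\geq(1-\eta)t(e)$. So $|f(e)|\geq(1+\eta)t(e)\geq t(e)+h$, and $e$ contributes at least $h$ to the excess. Altogether, $F$ exceeds the capacity on at most $2\eta N+\exc(f)/h\leq3\eta N$ edges.
\end{proof}

\begin{lem}[A small excess is harmless]\label{lem:excess}
For every $\ep\in\,]0,1[$ there is $\delta_0>0$ such that, for large $n$ and all $\sigma\in X$,
\[\Prb\big(\exists f\in\cK_n(D):\ \|\bar f-\sigma\|_*\leq\ep,\ \exc(f)\leq\delta_0n^d\big)\leq e^{\ep n^d}\,p_n^D(\sigma,2\ep)\,.\]
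\end{lem}
\begin{proof}
Let $q=G([1-\ep/2,1])>0$, $\eta\leq\ep/6$ and $\delta_0=\delta(\eta)\cL^d(D)$. For $S\subset E_n(D)$, let $\mathcal E_S$ be the event that some $F\in\cK_n(D)$ satisfies $\|\bar F-\sigma\|_*\leq3\ep/2$ and $|F|\leq t$ outside $S$. By lemma \ref{lem:rounding}, the event in the statement implies $\mathcal E_S$ for some $S$ with $|S|\leq3\eta N$. The event $\mathcal E_S$ is independent of $\{t\geq1-\ep/2\text{ on }S\}$. When both occur, $(1-\ep/2)F$ is admissible and within $2\ep$ of $\sigma$. Thus $\Prb(\mathcal E_S)\leq q^{-|S|}p_n^D(\sigma,2\ep)$. Finally, if $\eta$ is small enough given $\ep$, then $\sum_{s\leq3\eta N}\binom Nsq^{-s}\leq e^{\ep n^d}$ for large $n$.
\end{proof}

\subsection{Cutting off a stream}
Given $r>0$ and the scale $n$, let $\ell=\lfloor rn\rfloor$ and let $Af(x)$ be the mean of $f$ on $x-\{0,\dots,\ell-1\}^d$. For $\sigma\in X$, let $\sigma^r(y)$ be the mean of $\sigma$ on $y-[0,r]^d$; this is a continuous function of $y$. The uniform convergence over boxes in lemma \ref{lem:topology} shows that, for $f_n\in\cK_n(D)$ and fixed $r$,
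\begin{equation}\label{eq:average}
\bar f_n\to\sigma\quad\Longrightarrow\quad\sup_x\|Af_n(x)-\sigma^r(x/n)\|_\infty\to0\,.
\end{equation}

\begin{lem}[Cutoff]\label{lem:cutoff}
Let $\chi\in\sC_c^\infty(\mathring D,[0,1])$, $\chi_n=\chi(\cdot/n)$ and $\eta>0$. If $r$ is small enough and then $n$ is large enough, for every $f\in\cK_n(D)$ there is a stream $w$ vanishing outside $E_n(D)$ such that
\[\diver w=0\ \text{ on all of }\sZ^d\qquad\text{and}\qquad\|w-\chi_n(f-Af)\|_\infty\leq\eta\,.\]
\end{lem}
\begin{proof}
Let $T_ju(x)=u(x-\be_j)$, so that $D_j=1-T_j$. Then $A=A_1\cdots A_d$ with $A_j=\ell^{-1}\sum_{s<\ell}T_j^s$. Telescoping,
\[1-A=\sum_jD_jP_j,\qquad\text{where}\quad P_j=A_1\cdots A_{j-1}\,\frac1\ell\sum_{0\leq s'<s<\ell}T_j^{s'}\,.\]
The operator $P_j$ is the convolution with a non-negative kernel of mass at most $\ell/2$, supported in $\{0,\dots,\ell-1\}^d$. Set
\[B_{ij}=P_jf_i-P_if_j\qquad\text{and}\qquad w_i=\sum_jD_j(\chi_nB_{ij})\,.\]
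As $B$ is antisymmetric, $\diver w=\sum_{i,j}D_iD_j(\chi_nB_{ij})=0$. The stream $w$ vanishes at distance more than $1$ from $n\supp\chi$. We have $\sum_jD_jB_{ij}=f_i-Af_i-P_i\diver f$, and for small $r$ the last term vanishes on $n\supp\chi$. The discrete Leibniz rule gives
\[w_i=\chi_n(f_i-Af_i)+\sum_j(D_j\chi_n)\,T_jB_{ij}\,.\]
Since $|B_{ij}|\leq\ell\leq rn$, the last sum is at most $dr\|\nabla\chi\|_\infty$ in absolute value.
\end{proof}

\section{Existence and convexity of the elementary rate function}\label{sect:brick}
\subsection{A general lower bound}
Recall that $I$ is defined with a $\limsup$. We will need just one good size of cube for each $v$.

\begin{lem}\label{lem:block}
Let $I(v)<\infty$ and $\delta>0$. There is an integer $k$ such that, with probability at least $e^{-k^d(I(v)+\delta)}$, some stream $w$ vanishing outside $E_k(\fC)$ satisfies
\begin{equation}\label{eq:good}
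\diver w=0\text{ on }\sZ^d,\qquad\|v+w\|_\infty\leq1+\delta,\qquad\sum_{e\in E_k(\fC)}\big(|(v+w)(e)|-t(e)\big)_+\leq\delta k^d\,.
\end{equation}
\end{lem}
\begin{proof}
Let $\eta=\delta/(4d)$ and take $\chi\in\sC_c^\infty(\mathring\fC,[0,1])$ with $\int_\fC(1-\chi)<\eta$. Fix $r<d_\infty(\supp\chi,\partial\fC)$ small enough for lemma \ref{lem:cutoff}. By \eqref{eq:average}, there is $\ep>0$ such that, for large $k$, every $f\in\cK_k(\fC)$ with $\|\bar f-v\ind_\fC\|_*\leq\ep$ satisfies $\|Af-v\|_\infty\leq\eta$ on $k\supp\chi$. The stream $w$ of lemma \ref{lem:cutoff} then obeys
\[\big\|v+w-\big((1-\chi_k)v+\chi_kf\big)\big\|_\infty\leq2\eta\,.\]
Hence $\|v+w\|_\infty\leq1+2\eta$. If $f$ is admissible, the term of \eqref{eq:good} indexed by $(x,i)$ is at most $1-\chi_k(x)+2\eta$, and the sum is at most $4d\eta k^d$ for large $k$. So the event has probability at least $p_k^\fC(v\ind_\fC,\ep)$. By definition of $I(v)$, this is at least $e^{-k^d(I(v)+\delta)}$ for infinitely many $k$.
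\end{proof}

The following proposition is the only place where small cubes are assembled. It will give the existence of the limit, the convexity and the lower bound in $\Omega$.

\begin{prop}\label{prop:glue}
For every $\ep\in\,]0,1[$ there is $\delta\in\,]0,\ep[$ with the following property. Let $U\subset D$ be open with $\cL^d(D\setminus U)<\delta$, and let $\tau:U\to[-1,1]^d$ be continuous. Let $g_n\in\cK_n(D)$ be deterministic streams such that $\|g_n(x)-\tau(x/n)\|_\infty\leq\delta$ for all large $n$ and all $x\in\sZ^d\cap nU$. Then
\[\liminf_{n\to\infty}\frac1{n^d}\log p_n^D(\bar g_n,2\ep)\geq-\int_UI(\tau)-2\ep\,.\]
\end{prop}
\begin{proof}
With $\delta_0$ given by lemma \ref{lem:excess}, choose $\delta$ so that $4\delta\leq\ep$, $\delta\cL^d(D)\leq\ep$ and $(3d\cL^d(D)+d+1)\delta\leq\delta_0$. We may assume that $\int_UI(\tau)<\infty$.

\noindent{\bf Step 1. Paving.} Take finitely many disjoint compact cubes $Q_a\subset U$, on each of which $\tau$ oscillates by at most $\delta$, with $\cL^d(D\setminus\bigcup_aQ_a)<\delta$. Let $v_a$ minimize $I$ on the compact set $\tau(Q_a)$. Then
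\[\sum_a\cL^d(Q_a)I(v_a)\leq\int_UI(\tau)\qquad\text{and}\qquad\|g_n-v_a\|_\infty\leq2\delta\ \text{ on }nQ_a\,.\]
Let $k_a$ be given by lemma \ref{lem:block} for $v_a$ and $\delta$. Fill $nQ_a$, up to $O(n^{d-1})$ sites, with disjoint translates of $\Lambda_{k_a}$, called blocks. The edge $(x,i)$ is assigned to the block containing $x$. By independence, with probability at least
\[\exp\Big(-n^d\Big(\int_UI(\tau)+\ep+o(1)\Big)\Big),\]
every block carries a stream $w$ satisfying the translate of \eqref{eq:good}, with the corresponding $v_a$.

\noindent{\bf Step 2. Adding the circulations.} On this event, let $W$ be the sum of these streams and set $f=(g_n+W)/(1+3\delta)$. We have $\diver W=0$ and $\|g_n+W\|_\infty\leq1+3\delta$, so $f\in\cK_n(D)$. A block of side $k$ contributes at most $(1+2d)\delta k^d$ to $\exc(f)$. At most $(d\delta+o(1))n^d$ edges of $E_n(D)$ lie in no block, and each contributes at most $1$. Hence $\exc(f)\leq\delta_0n^d$ for large $n$.

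Each $w$ has sum zero, since $\sum_xw_i(x)=-\sum_xx_i\diver w(x)=0$. As $\|W\|_\infty\leq3$ and the rescaled blocks have diameter $O(1/n)$, it follows that $\|\overline W\|_*\to0$ uniformly in the configuration. Therefore $\|\bar f-\bar g_n\|_*\leq3\delta+o(1)\leq\ep$. We conclude with lemma \ref{lem:excess}.
\end{proof}

\subsection{Proof of theorem \ref{thm:brick}}
Let $v_1,v_2\in[-1,1]^d$, $\lambda\in\,]0,1[$ and $v=\lambda v_1+(1-\lambda)v_2$. We claim that
\begin{equation}\label{eq:convex}
R_\fC^+(v\ind_\fC)\leq\lambda I(v_1)+(1-\lambda)I(v_2)\,.
\end{equation}
For $v_1=v_2$, this shows that $R_\fC^+(v\ind_\fC)=R_\fC^-(v\ind_\fC)$. In general it gives the convexity of $I$. The other assertions of the theorem were obtained after lemma \ref{lem:topology}.

Choose a unit vector $\xi$ orthogonal to $v_1-v_2$. For $j\geq1$, let $\tau_j(y)=v_1$ if the fractional part of $j\xi\cdot y$ is less than $\lambda$, and $\tau_j(y)=v_2$ otherwise. The normal component of $\tau_j$ does not jump across the interfaces, so $\tau_j$ is divergence-free. For $e=(x,i)\in E_n(\fC)$, let $g_n(e)$ be the mean of $\tau_j\cdot\be_i$ on the face between the cubes $(x+\fC)/n$ and $(x+\be_i+\fC)/n$. By the divergence theorem, $g_n\in\cK_n(\fC)$. Moreover, $g_n(x)=\tau_j(x/n)$ at distance more than $O(1)$ from the dilated interfaces, so $\bar g_n\to\tau_j\ind_\fC$.

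Apply proposition \ref{prop:glue}, with $U$ obtained by removing from $\mathring\fC$ a thin closed neighborhood of the interfaces. Letting $\ep\to0$, we get $R_\fC^+(\tau_j\ind_\fC)\leq\int_\fC I(\tau_j)$. As $j\to\infty$, $\tau_j\ind_\fC\to v\ind_\fC$ in $X$ and $\int_\fC I(\tau_j)\to\lambda I(v_1)+(1-\lambda)I(v_2)$. The lower semi-continuity of $R_\fC^+$ yields \eqref{eq:convex}.\qed

\section{Large deviations for the stream in a domain}\label{sect:domain}
For $\sigma\in X$, let $\cI(\sigma)=\widehat I(\sigma)$ if $\sigma\in\Sigma$, and $\cI(\sigma)=+\infty$ otherwise.
\begin{prop}\label{prop:local}
We have $R_\Omega^-=R_\Omega^+=\cI$ on $X$.
\end{prop}
\begin{proof}
If $\sigma\notin\Sigma$, then $p_n^\Omega(\sigma,\ep)=0$ for small $\ep$ and large $n$, by proposition \ref{prop:boundary}(i). Let now $\sigma\in\Sigma$.

\noindent{\bf Step 1. We prove that $R_\Omega^-(\sigma)\geq\widehat I(\sigma)$.} Fix $r>0$ and consider the cubes $Q=y_Q+r\fC$, $y_Q\in r\sZ^d$, whose closure lies in $\Omega$. Set $\sigma_Q=\sigma(y_Q+r\,\cdot)\ind_\fC$ and $k=\lfloor rn\rfloor$. Each $nQ$ contains a translate $z_Q+\Lambda_k$, $z_Q\in\sZ^d$. For large $n$ and $f\in\cS_n(\Omega)$, the stream $f^Q=f(z_Q+\cdot)\ind_{\Lambda_k}$ belongs to $\cS_k(\fC)$ for the translated capacities. These families of capacities are independent for different cubes. If $\bar f_n\to\sigma$, then the step function of $f_n^Q$ at scale $k$ converges to $\sigma_Q$. Hence, for every $\ep>0$ there is $\ep'>0$ such that, for large $n$,
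\[p_n^\Omega(\sigma,\ep')\leq\prod_Qp_k^\fC(\sigma_Q,\ep)\,.\]
It follows that $R_\Omega^-(\sigma)\geq\sum_Qr^dR_\fC^-(\sigma_Q)$. Let $Q_r(y)$ be the cube containing $y$. By the Lebesgue differentiation theorem, for a.e.\ $y\in\Omega$ we have $\sigma_{Q_r(y)}\to\sigma(y)\ind_\fC$ in $L^1$ as $r\to0$. Since $R_\fC^-$ is lower semi-continuous, $\liminf_{r\to0}R_\fC^-(\sigma_{Q_r(y)})\geq I(\sigma(y))$. Fatou's lemma concludes this step.

\noindent{\bf Step 2. We prove that $R_\Omega^+(\sigma)\leq\widehat I(\sigma)$.} Let $\ep\in\,]0,1[$, let $\delta$ be given by proposition \ref{prop:glue} and let $\eta=\delta/3$. Take an open set $U$ with $\overline U\subset\Omega$ and $\cL^d(\Omega\setminus U)<\delta$, and $\chi\in\sC_c^\infty(\Omega,[0,1])$ equal to $1$ on $U$. Fix $r$ so small that lemma \ref{lem:cutoff} applies, $U-[0,r]^d\subset\Omega$ and $\|\chi(\sigma^r-\sigma)\|_*\leq\eta$. This is possible because $\sigma^r\to\sigma$ in $L^1$.

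Let $g_n$ be given by proposition \ref{prop:boundary}(ii), and let $w_n$ be associated with $g_n$ by lemma \ref{lem:cutoff}. The stream $g_n-w_n$ is uniformly within $\eta$ of $(1-\chi_n)g_n+\chi_nAg_n$, which is bounded by $1$. Thus
\[g_n'=\frac{g_n-w_n}{1+\eta}\in\cK_n(\Omega)\qquad\text{and}\qquad\big\|g_n'-\big((1-\chi_n)g_n+\chi_nAg_n\big)\big\|_\infty\leq2\eta\,.\]
By \eqref{eq:average}, for large $n$ we have $\|g_n'(x)-\sigma^r(x/n)\|_\infty\leq\delta$ on $nU$, and $\|\bar g_n'-\sigma\|_*\leq3\eta+o(1)\leq\ep$. Proposition \ref{prop:glue} with $\tau=\sigma^r$, followed by Jensen's inequality and Fubini's theorem, gives
\[\liminf_{n\to\infty}\frac1{n^d}\log p_n^\Omega(\sigma,3\ep)\geq-\int_UI(\sigma^r)-2\ep\geq-\widehat I(\sigma)-2\ep\,.\]
It remains to let $\ep\to0$.
\end{proof}

\section{The large deviation principles}\label{sect:ldp}
\begin{proof}[Proof of theorem \ref{thm:streams}]
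By proposition \ref{prop:local}, $\cI$ is lower semi-continuous on the compact space $X$. Its level sets are compact subsets of $\Sigma$, so those of $\widetilde I$ are compact by lemma \ref{lem:topology}.

If $\sigma\in\Sigma$ and $\sigma\cL^d\in\mathring A$, lemma \ref{lem:topology} gives $\Prb_n(A)\geq p_n^\Omega(\sigma,\ep)$ for some $\ep>0$ and all large $n$. The lower bound follows from $R_\Omega^+=\cI$. For the upper bound, let $L<\inf_{\overline A}\widetilde I$. Every $\sigma\in X$ has a radius $\ep_\sigma>0$ such that
\[\limsup_{n\to\infty}\frac1{n^d}\log\Prb\big(\exists f\in\cS_n(\Omega):\ \|\bar f-\sigma\|_*\leq\ep_\sigma,\ \mu_n(f)\in A\big)\leq-L\,.\]
If $\cI(\sigma)>L$, this holds because $R_\Omega^-=\cI$. Otherwise $\sigma\in\Sigma$ and $\sigma\cL^d\notin\overline A$, and by lemma \ref{lem:topology} the event is empty for small $\ep_\sigma$ and large $n$. We cover $X$ by finitely many of these balls and use a union bound. The assertion about balls of $\cM$ follows from the two bounds and the lower semi-continuity of $\widetilde I$.
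\end{proof}

The same proof, without lemma \ref{lem:topology}, gives the large deviation bounds for the events $\{\exists f\in\cS_n(\Omega):\bar f\in A\}$, $A\subset X$, with rate function $\cI$. We use them in this form.

\begin{proof}[Proof of theorem \ref{thm:flow}]
Write $Y_n=\phi_n/n^{d-1}$.

\noindent{\bf Step 1. The flow is a continuous linear form.} Take $\zeta\in\sC_c^\infty(\sR^d)$ equal to $1$ in a neighborhood of $\overline{\Gamma^1}$ and to $0$ in a neighborhood of $\overline{\Gamma^2}$. The map $\Psi(\sigma)=-\int\sigma\cdot\nabla\zeta$ is continuous on $X$. By \eqref{eq:green}, it coincides with $\flow^{cont}$ on $\Sigma$. By \eqref{eq:parts}, $\flow_n(f)/n^{d-1}=\Psi(\bar f)+O(1/n)$ uniformly on $\cK_n(\Omega)$.

Since $\cI$ is convex and lower semi-continuous on the compact set $X$, the function $J(\lambda)=\inf\{\cI(\sigma):\Psi(\sigma)=\lambda\}$ is convex and lower semi-continuous. It is non-negative, $J(0)=0$, and $J$ is infinite beyond $\lambda_{max}$. So $J$ is non-decreasing and left-continuous on $\sR_+$, and $J(\lambda)=\inf\{\cI(\sigma):\Psi(\sigma)\geq\lambda\}$.

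\noindent{\bf Step 2. The upper tail.} Let $\lambda>0$ and $\ep>0$. Apply the upper bound to the closed sets $\{\Psi\geq\lambda'\}$ with $\lambda'\uparrow\lambda$, and the lower bound to the open set $\{\Psi>\lambda-\ep/2\}$. We obtain
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\frac1{n^d}\log\Prb(Y_n\geq\lambda)\leq-J(\lambda)\leq\liminf_{n\to\infty}\frac1{n^d}\log\Prb(Y_n>\lambda-\ep)\,.
\end{equation}
With theorem \ref{thm:CT} and the left-continuity of $J$, this shows that $J=0$ on $[0,\phi_\Omega]$ and $J>0$ on $]\phi_\Omega,+\infty[$. If $\lambda>\phi_\Omega$ and $J(\lambda)<\infty$, then $J(\lambda+\ep)>J(\lambda)$ by convexity. By \eqref{eq:tail}, $\Prb(Y_n\geq\lambda+\ep)$ is negligible compared with $\Prb(Y_n>\lambda-\ep)$, whence
\begin{equation}\label{eq:locallower}
\liminf_{n\to\infty}\frac1{n^d}\log\Prb(|Y_n-\lambda|<\ep)\geq-J(\lambda)\,.
\end{equation}

\noindent{\bf Step 3. Below $\phi_\Omega$.} Let $c_n=\max_{\cK_n(\Omega)}\flow_n$. By proposition \ref{prop:boundary} and step 1, $c_n/n^{d-1}\to\lambda_{max}$. Almost surely $mc_n\leq\phi_n\leq c_n$. So $\lambda_{min}\leq\phi_\Omega\leq\lambda_{max}$, and for $\lambda<\lambda_{min}$ we have $\Prb(Y_n\leq\lambda)=0$ for large $n$.

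Let $\lambda\in[\lambda_{min},\phi_\Omega]$ and $\ep>0$. Choose $\eta>0$ with $\eta\lambda_{max}<\ep$, and let $q=G([m,m+\eta])>0$. By the max-flow min-cut theorem, some deterministic set of $c_n$ edges separates $\Gamma_n^1$ from $\Gamma_n^2$ in $E_n(\Omega)$. Resample its capacities one at a time, independently, according to $G$ conditioned on $[m,m+\eta]$. Let $Y_n^{(j)}$ be the rescaled maximal flow after $j$ resamplings. For large $n$, we have $Y_n^{(0)}>\lambda-\ep$ with probability at least $1/2$, and $Y_n^{(c_n)}\leq(m+\eta)c_n/n^{d-1}<\lambda+\ep$. Each resampling changes the value by at most $n^{1-d}$. So, with probability at least $1/2$, some $Y_n^{(j)}$ lies in $]\lambda-\ep,\lambda+\ep[$. The law of each intermediate configuration has density at most $q^{-c_n}$ with respect to $\Prb$. Hence
\[\Prb(|Y_n-\lambda|<\ep)\geq\frac{q^{c_n}}{2(c_n+1)}=e^{-O(n^{d-1})}\,.\]
This proves \eqref{eq:locallower} on $[\lambda_{min},\phi_\Omega]$. It also shows that $\lambda_{min}$ is the threshold below which the lower tail vanishes.

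\noindent{\bf Conclusion.} The stated properties of $\widetilde J_u$ follow from steps 1 to 3, and its level sets are closed subsets of $[\lambda_{min},\lambda_{max}]$. The lower bound for open sets follows from \eqref{eq:locallower}. Let $\mathcal F\subset\sR_+$ be closed. If $\mathcal F$ meets $[\lambda_{min},\phi_\Omega]$, the upper bound is trivial. Otherwise $\mathcal F\cap[0,\phi_\Omega]$ is a compact subset of $[0,\lambda_{min}[$, which $Y_n$ avoids almost surely for large $n$. The rest of $\mathcal F$ is either empty, and there is nothing to prove, or it has a least element $\lambda>\phi_\Omega$. In the latter case $\Prb(Y_n\in\mathcal F)\leq\Prb(Y_n\geq\lambda)$ for large $n$, and \eqref{eq:tail} gives the upper bound because $J(\lambda)=\inf_{\mathcal F}\widetilde J_u$.
\end{proof}

\end{document}
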